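\documentclass{amsart}
\usepackage{amssymb,amsmath,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathbb X}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\WF}{\operatorname{WF}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\VMO}{\mathrm{VMO}}
\newcommand{\MRe}{\mathrm{MR}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Maximal regularity under a microlocal condition]{Maximal regularity for non-autonomous equations under an optimal microlocal condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
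We prove weighted maximal $L^p(L^q)$-regularity, for all $p,q\in(1,\infty)$, for parabolic systems of even order $m$ whose coefficients are measurable in time and space. Continuity, or vanishing mean oscillation, in the space variables is replaced by a microlocal condition: the leading coefficients may fail to be VMO only in the frequency direction of time.

We then show that no other direction has this property. For every other direction and every $p\neq2$, maximal $L^p$-regularity fails for a real scalar equation whose coefficient is singular only in that direction and its opposite.

As an application, translation along a fractional Brownian path almost surely gives maximal regularity for arbitrary measurable periodic elliptic coefficients if and only if the Hurst index is less than $1/m$.
\end{abstract}

\maketitle

\section{Introduction}

Let $m\geq2$ be even and $T\in(0,\infty)$. The subject of this paper is the Cauchy problem
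\begin{equation}\label{eq:CP}
u'(t)+A(t)u(t)=f(t),\quad t\in(0,T),\qquad u(0)=u_0,
\end{equation}
for an elliptic system on $\R^d$ with bounded measurable coefficients,
\begin{equation}\label{eq:A}
A(t)u=\sum_{|\alpha|\leq m}a_\alpha(t,x)D^\alpha u .
\end{equation}
We ask which regularity of the leading coefficients is needed for maximal regularity in $L^p(0,T;L^q(\R^d))$.

If $t\mapsto A(t)$ is continuous, the problem reduces to the autonomous one \cite{PS}, for which Weis \cite{We} gave a characterization. For differential operators, however, time plays a special role, and no regularity in $t$ is required. Gallarati and Veraar \cite{GV} obtained a weighted $L^p(L^q)$-theory for all $p,q\in(1,\infty)$ when the leading coefficients are measurable in $t$ and uniformly continuous in $x$. Krylov \cite{Kr1,Kr2} had introduced the larger class $\VMO_x$, in which the mean oscillation in $x$, computed at each time and then averaged in time, vanishes at small scales. Dong and Kim \cite{DK11,DK18} proved the weighted $L^p(L^q)$-theory for systems of any order when this oscillation is small.

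Some assumption is necessary. Already for $u_t=a(t,x)u_{xx}$ with measurable $a$, the $L^p$-estimate is guaranteed only for $p$ in a window around $2$ which depends on the ellipticity; see Krylov \cite{Kr3} and Dong and Li \cite{DL}. Counterexamples in divergence form can be found in \cite{BMV}.

The positive results above treat time as a distinguished \emph{variable}. We show that it is enough to treat it as a distinguished \emph{direction in frequency space}. The coefficients may oscillate in $x$ with large amplitude at arbitrarily small scales, provided these oscillations average out in time faster than the diffusion acts on them.

To make this precise, let $\delta_r(t,x)=(r^mt,rx)$. Let $S^0$ be the class of smooth functions $\sigma(\tau,\xi)$ on $\R^{1+d}\setminus\{0\}$ which are invariant under all $\delta_r$, and let $\VMO$ be the corresponding parabolic space of vanishing mean oscillation. For $b\in L^\infty(\R^{1+d})$ we define the \emph{wave front set}
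\[
\WF(b)=\{\zeta\neq0:\ \sigma(\zeta)=0\text{ for all }\sigma\in S^0\text{ with }\sigma(D)b\in\VMO\}.
\]
This is the anisotropic wave front set of \cite{La}, with $\VMO$ in the role of $C^\infty$ and without localization in $(t,x)$. The \emph{time axis} is $\Gamma_0=\{(\tau,0):\tau\neq0\}$.

Condition (E) below is introduced in Section \ref{sec:MR}. It consists of measurability, boundedness and the Legendre--Hadamard condition.

\begin{theorem}\label{thm:main}
Assume {\rm(E)} and $\WF(a_\alpha)\subseteq\Gamma_0$ for $|\alpha|=m$. Let $p,q\in(1,\infty)$ and $s=m(1-\frac1p)$. For all $f\in L^p(0,T;L^q(\R^d))$ and $u_0\in B^s_{q,p}(\R^d)$, problem \eqref{eq:CP} has a unique solution $u\in W^{1,p}(0,T;L^q)\cap L^p(0,T;W^{m,q})$, and
\[
\|u\|_{W^{1,p}(0,T;L^q)}+\|u\|_{L^p(0,T;W^{m,q})}\leq C\big(\|f\|_{L^p(0,T;L^q)}+\|u_0\|_{B^s_{q,p}}\big)
\]
with $C$ independent of $f$ and $u_0$.
\end{theorem}

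The hypothesis is strictly weaker than $a_\alpha\in\VMO_x$ (Proposition \ref{prop:vmox} and Example \ref{ex:fast}). Taking $\sigma=|\xi|^m/(i\tau+|\xi|^m)$, one sees that it holds whenever
\[
(-\Delta)^{m/2}\big(\partial_t+(-\Delta)^{m/2}\big)^{-1}a_\alpha\in\VMO .
\]
Theorem \ref{thm:main} is derived from Theorem \ref{thm:MR}. That result allows $A_p$-weights in time and space, covers operators in divergence form, and only requires a smallness condition.

Our second result shows that $\Gamma_0$ cannot be enlarged or exchanged for another direction. Note that the wave front set of a real function is symmetric.

\begin{theorem}\label{thm:sharp}
Let $\zeta_0=(\tau_0,\xi_0)$ with $\xi_0\neq0$, and let $p\in(1,\infty)\setminus\{2\}$. There is a function $a:\R^{1+d}\to(0,\infty)$, smooth away from the origin, with $a,1/a\in L^\infty$ and
\[
\WF(a)\subseteq\{\pm\delta_r\zeta_0:r>0\},
\]
such that the estimate of Theorem \ref{thm:main} with $q=p$ fails for $A=a(-\Delta)^{m/2}$.
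\end{theorem}

Together, the two theorems classify the admissible microlocal conditions. Let $\Gamma=-\Gamma$ be a closed $\delta_r$-invariant subset of $\R^{1+d}\setminus\{0\}$, and let $p\neq2$. Then (E) and $\WF(a_\alpha)\subseteq\Gamma$ imply maximal $L^p(L^p)$-regularity \emph{if and only if} $\Gamma\subseteq\Gamma_0$.

One motivation in \cite{GV} for rough time dependence is that the coefficients may be stochastic processes. By Theorem \ref{thm:main}, such roughness can take the place of spatial regularity. Let $B^H$ be a $d$-dimensional fractional Brownian motion with Hurst index $H\in(0,1)$, and let $A^H$ be the operator with coefficients $a_\alpha(t,x+B^H_t)$.

\begin{theorem}\label{thm:fbm}
Consider operators \eqref{eq:A} which satisfy {\rm(E)} and whose leading coefficients are $\Z^d$-periodic in $x$.
\begin{enumerate}
\item If $H<1/m$, then for every such $A$, almost surely the conclusion of Theorem \ref{thm:main} holds for $A^H$ and all $p,q\in(1,\infty)$.
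\item If $H\geq1/m$ and $p\neq2$, then for some such $A$, almost surely it fails for $A^H$ and $q=p$.
\end{enumerate}
\end{theorem}

The proof of Theorem \ref{thm:main} freezes the coefficients separately on each dyadic frequency block, as in Bony's paradifferential calculus \cite{Bo}. The new point is that the equation allows each block to be averaged in time as well. After this averaging, the error made by freezing no longer involves the part of the coefficients near $\Gamma_0$. What remains is a $\BMO$ commutator in the sense of \cite{CRW}; such commutators were first used for $\VMO$ coefficients in \cite{CFL,BC}. The heuristic that fast oscillations in time act only through their mean is familiar from periodic homogenization \cite{BLP}. The difficulty here is that infinitely many scales are present, and that in non-divergence form no $L^2$-estimate is available as a starting point.

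\medskip
\textbf{Overview.} Section \ref{sec:prel} contains preliminaries on wave front sets and weights. The commutator estimate is proved in Section \ref{sec:comm} and applied to maximal regularity in Section \ref{sec:MR}. Theorem \ref{thm:sharp} is proved in Section \ref{sec:sharp} and Theorem \ref{thm:fbm} in Section \ref{sec:fbm}.

\medskip
\textbf{Notation.} We write $z=(t,x)$ and $D^\alpha=(-i\partial_x)^\alpha$, while $\sigma(D)$ is a Fourier multiplier in all $1+d$ variables. The spectrum of a distribution is the support of its Fourier transform. By $\cS_c$ we denote the Schwartz functions on $\R^{1+d}$ with compact spectrum. Unknowns take values in $\C^n$, and coefficients in $\C^{n\times n}$.

\section{Preliminaries}\label{sec:prel}

\subsection{BMO and wave front sets}

A \emph{cylinder} is a ball for the metric $|z|_m=\max\{|t|^{1/m},|x|\}$. Let $\|g\|_{*,R}$ be the supremum of $\fint_Q|g-g_Q|$ over cylinders $Q$ of radius at most $R$. Put
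\[
\|g\|_*=\sup_R\|g\|_{*,R},\qquad \|g\|_{*,0}=\lim_{R\downarrow0}\|g\|_{*,R}.
\]
Then $\BMO=\{\|g\|_*<\infty\}$ and $\VMO=\{g\in\BMO:\|g\|_{*,0}=0\}$.

For $\sigma\in S^0$, the operator $\sigma(D)$ is a Calder\'on--Zygmund operator for this metric. It is bounded on the parabolic Hardy space $H^1$ and, by transposition, on $\BMO$ modulo constants (see \cite{FS}). The action on $\BMO$ is weak$^*$ continuous, multiplicative in $\sigma$, and commutes with convolutions. Moreover, $\widehat{\sigma(D)g}=\sigma\hat g$ away from the origin.

For $\Psi\in\cS(\R^{1+d})$ write $\Psi_j=2^{j(m+d)}\Psi\circ\delta_{2^j}$. If $\int\Psi=1$ and $g_j=\Psi_j*g$, then for cylinders $Q$ of radius $2^{-j}$ one has the standard bounds
\begin{equation}\label{eq:bmo}
\sup_Q|g_j-g_Q|+2^{-mj}\|\partial_tg_j\|_\infty+2^{-j}\|\nabla_xg_j\|_\infty\leq C_\Psi\|g\|_* .
\end{equation}
The next lemma is the parabolic form of a result of Sarason \cite{Sa}.

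\begin{lemma}\label{lem:sarason}
For $g\in\BMO$ and $g_j$ as above,
\[
\|g\|_{*,0}\leq\limsup_{j\to\infty}\|g-g_j\|_*\leq C_\Psi\|g\|_{*,0}.
\]
In particular, $\sigma(D)$ maps $\VMO$ into itself for every $\sigma\in S^0$.
\end{lemma}

\begin{proof}
The first inequality holds because $g_j$ is Lipschitz. For $|y|_m\leq R$ we have $\|g-g(\cdot-y)\|_*\leq C\|g\|_{*,2R}$. Indeed, this is clear on cylinders of radius at most $R$. A larger cylinder can be covered, with bounded overlap, by cylinders $Q$ of radius $R$, and on each of these $\fint_Q|g-g(\cdot-y)|\leq C\|g\|_{*,2R}$. Hence
\[
\|g-g_j\|_*\leq C\|\Psi\|_{L^1}\|g\|_{*,2R}+2\|g\|_*\int_{|y|_m>R}|\Psi_j(y)|\,dy .
\]
Let $j\to\infty$ and then $R\downarrow0$.
\end{proof}

Fix $\chi\in C_c^\infty(-2,2)$ with $\chi=1$ on $[-1,1]$. For $N\geq1$ put
\[
\rho_N(\tau,\xi)=\chi\Big(\frac{\tau}{N|\xi|^m}\Big),\qquad [b]_N=\|\rho_N(D)b\|_{*,0}.
\]
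Then $\rho_N$, extended by zero to $\Gamma_0$, belongs to $S^0$ and vanishes near $\Gamma_0$.

\begin{lemma}\label{lem:wf}
If $\WF(b)\subseteq\Gamma_0$, then $[b]_N=0$ for all $N$. Conversely, if $[b]_N=0$ for all integers $N$, then $\WF(b)\subseteq\Gamma_0$.
\end{lemma}

\begin{proof}
Let $\WF(b)\subseteq\Gamma_0$. By compactness there are $\sigma_1,\dots,\sigma_l\in S^0$ without common zero on the support of $\rho_N$, such that $\sigma_i(D)b\in\VMO$. Now $\rho_N=\sum_i\mu_i\sigma_i$ with $\mu_i=\rho_N\overline{\sigma_i}/\sum_j|\sigma_j|^2\in S^0$, and Lemma \ref{lem:sarason} applies. For the converse, note that each $\zeta\notin\Gamma_0$ satisfies $\rho_N(\zeta)=1$ for large $N$.
\end{proof}

Krylov's condition involves the quantity
\[
\operatorname{osc}_x(b)=\lim_{R\downarrow0}\ \sup_{Q}\fint_Q\Big|b(t,x)-\fint_Bb(t,y)\,dy\Big|\,dz,
\]
where $Q=I\times B$ runs through the cylinders of radius at most $R$. By definition, $b\in\VMO_x$ if $\operatorname{osc}_x(b)=0$.

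\begin{proposition}\label{prop:vmox}
For $b\in L^\infty$ and $\Lambda\geq4$,
\[
[b]_N\leq C_N\Lambda^{(m+d)/2}\big(\|b\|_\infty\operatorname{osc}_x(b)\big)^{1/2}+C_N\Lambda^{-1}\|b\|_\infty .
\]
In particular, $b\in\VMO_x$ implies $\WF(b)\subseteq\Gamma_0$.
\end{proposition}

\begin{proof}
Given a cylinder $Q$, let $Q'=I'\times B'$ be concentric with $\Lambda$ times the radius, and put $\bar b(t)=\fint_{B'}b(t,y)\,dy$. The function $\rho_N(D)\bar b\in\BMO$ has spectrum in $\{0\}$, so it is constant. We may therefore replace $b$ by $b-\bar b$. Estimate the mean oscillation on $Q$ of $\rho_N(D)(1_{Q'}(b-\bar b))$ by $L^2$-boundedness, and that of the remaining part by the smoothness of the kernel. This gives the two terms.
\end{proof}

\begin{example}\label{ex:fast}
Suppose the spectrum of $b\in L^\infty$ meets each region $\{|\tau|\leq2N|\xi|^m\}$ in a bounded set. Then $\rho_N(D)b$ has compact spectrum, so it is Lipschitz by \eqref{eq:bmo}, and $\WF(b)\subseteq\Gamma_0$. An instance is
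\[
b(t,x)=\sum_{l\geq1}\phi(x-le_1)\cos(2^lx_1+4^{ml}t),
\]
where $\phi\in\cS(\R^d)$ has compact spectrum and $\phi(0)=1$. Testing on the balls of radius $2^{-l}$ around $le_1$ shows that $b\notin\VMO_x$.
\end{example}

\subsection{Weights and extrapolation}

Details on weights can be found in \cite{CMP,GR}. A \emph{rectangle} is a product $I\times B$ of an arbitrary interval and an arbitrary ball. Let $M$ be the maximal operator over rectangles, and let
\[
[\omega]=\sup_{I\times B}\fint_{I\times B}\omega\ \fint_{I\times B}\omega^{-1}.
\]
For a weight with $[\omega]<\infty$ we write
\[
\|F\|=\|F\|_{L^2(\R^{1+d},\omega)},\qquad\|F\|_s=\|(1-\Delta)^{s/2}F\|,
\]
where $\Delta$ acts in $x$. All constants depend on $\omega$ only through an upper bound for $[\omega]$.

Such a weight is uniformly $A_2$ in $t$ and in $x$ separately, so $M$ is bounded on $L^2(\omega)$. Convolution with
\[
s^{-1}r^{-d}(1+|t|/s)^{-2}(1+|x|/r)^{-d-1}
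\]
is dominated by $CM$, uniformly in $r,s>0$. The same holds for the analogous convolutions in $t$ or $x$ alone.

Let $\sum_{j\geq0}\Delta_j=I$ be a Littlewood--Paley decomposition in $x$. The symbol of $\Delta_0$ is supported in $|\xi|\leq2$. For $j\geq1$ the symbol is $\hat\psi(2^{-j}\xi)$, supported in $2^{j-1}\leq|\xi|\leq2^{j+1}$. Put $\tilde\Delta_j=\sum_{|i-j|\leq2}\Delta_i$. The weighted Littlewood--Paley inequality \cite{Ku}, applied at each time, gives
\begin{equation}\label{eq:LP}
\|F\|_s^2\eqsim\sum_{j\geq0}4^{js}\|\Delta_jF\|^2 .
\end{equation}

Since $\omega$ is also an $A_2$-weight with respect to cylinders, the John--Nirenberg and reverse H\"older inequalities give, for every cylinder $Q$,
\begin{equation}\label{eq:JN}
\int_Q|g-g_Q|^2\omega\leq C\|g\|_*^2\,\omega(Q).
\end{equation}
If $\Theta\in\cS(\R^{1+d})$ has mean zero, then $F\mapsto(\Theta_j*F)_j$ is an $\ell^2$-valued Calder\'on--Zygmund operator. It is therefore bounded on $L^2$ for every $A_2$-weight with respect to cylinders. The Coifman--Rochberg--Weiss commutator theorem, in its weighted form \cite{CRW,ABKP}, yields
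\begin{equation}\label{eq:CRW}
\sum_j\|\Theta_j*(gF)-g\,(\Theta_j*F)\|^2\leq C_\Theta\|g\|_*^2\|F\|^2 .
\end{equation}
The usual proof, by conjugation with $e^{sg}$ and Cauchy's formula in $s$, applies to cylinders without change.

We use the following form of Rubio de Francia's extrapolation theorem.

\begin{lemma}\label{lem:extra}
Let $p,q\in(1,\infty)$, $v\in A_p(\R)$, $w\in A_q(\R^d)$ and $\X=L^p(\R,v;L^q(\R^d,w))$. There is a number $W=W(d,p,q,[v]_{A_p},[w]_{A_q})$ with the following property. If $F,G\in\X$ are nonnegative and $\|F\|\leq C_0\|G\|$ for all $\omega$ with $[\omega]\leq W$, then $\|F\|_\X\leq4C_0\|G\|_\X$.
\end{lemma}

\begin{proof}
The operator $M$ is dominated by the composition of the maximal operators in $t$ and $x$. By the weighted Fefferman--Stein inequality it is bounded on $\X$ and on its dual $\X'$. Put $W=4\|M\|_\X\|M\|_{\X'}$.

We may assume $F,G\neq0$. Choose $E\geq0$ with $\|E\|_{\X'}=1$ and $\int FE=\|F\|_\X$. Let
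\[
G_1=\sum_{l\geq0}(2\|M\|_\X)^{-l}M^lG,\qquad E_1=\sum_{l\geq0}(2\|M\|_{\X'})^{-l}M^lE .
\]
Then $MG_1\leq2\|M\|_\X G_1$ and $ME_1\leq2\|M\|_{\X'}E_1$, so $\omega=E_1/G_1$ satisfies $[\omega]\leq W$. Therefore
\[
\|F\|_\X\leq\|F\|\Big(\int G_1E_1\Big)^{1/2}\leq C_0\int G_1E_1\leq4C_0\|G\|_\X.\qedhere
\]
\end{proof}

\section{A commutator estimate with averaging in time}\label{sec:comm}

\subsection{Assumptions}

Fix $0<\kappa\leq K$, and probability densities $\theta\in\cS(\R)$ and $\phi\in\cS(\R^d)$ with spectrum in the unit ball. Choose $\varphi\in\cS(\R^d)$ with spectrum in the unit ball such that, for some $r_0\in(0,1)$,
\begin{equation}\label{eq:phi}
\hat\varphi(\xi)=1\ \text{ for }|\xi|\leq r_0,\qquad\|\varphi-\phi\|_{L^1}\leq\frac{\kappa}{2K}.
\end{equation}
For instance, let $\hat\eta\in C_c^\infty(\R^d)$ equal $1$ near $0$, put $\eta_R=R^{-d}\eta(\cdot/R)$, and take $\varphi=\phi+\eta_R-\eta_R*\phi$ with $R$ large. The second property in \eqref{eq:phi} will preserve ellipticity.

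Let $L\geq3$ be an integer and $h\in(0,1]$. Let $P_j$ be convolution in time with $s_j^{-1}\theta(\cdot/s_j)$, where $s_j=h2^{-mj}$, and put
\[
\Theta_j=P_j\Delta_j .
\]
For $j\geq1$ this is convolution with the $j$-th dilate of $\Theta(t,x)=h^{-1}\theta(t/h)\psi(x)$. Since $|G(t-s,x)-G(t,x)|\leq|s|\,M(\partial_tG)(t,x)$ for smooth $G$, we have
\begin{equation}\label{eq:time}
\int_\R s_j^{-1}\theta(s/s_j)\,|G(t-s,x)-G(t,x)|\,ds\leq Cs_jM(\partial_tG)(t,x).
\end{equation}

For $a\in L^\infty(\R^{1+d})$ with $\|a\|_\infty\leq K$, let $a^j$ be the result of applying the multiplier $\hat\varphi(2^{L-j}\xi)$ to $a$, and let $\bar a^j=P_ja^j$. Then
\begin{equation}\label{eq:aj}
|a^j|,\ |\bar a^j|\leq2K,\qquad|\nabla_xa^j|,\ |\nabla_x\bar a^j|\leq C2^{j-L}.
\end{equation}
The error made by replacing $a$ with $\bar a^j$ on the $j$-th block is
\[
\cC_j(a)F=\Theta_j(aF)-\bar a^j\,\Theta_jF .
\]
It is linear in $a$ and vanishes if $a$ is constant.

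In this section and the next, $C$ depends only on $d,n,m,\kappa,K$ and a bound for $[\omega]$, unless stated otherwise. Additional dependence on $L$ and $h$ is indicated by writing $C_{L,h}$.

\subsection{Main result on commutators}

\begin{theorem}\label{thm:comm}
Let $N_0=7^m/h$ and $N=N_0(2^{L+1}/r_0)^m$. Suppose $\|a\|_\infty\leq K$ and $[a]_N<\eps$. Then there is a $J\geq3$, independent of $\omega$, such that for all $F\in\cS_c$,
\[
\Big(\sum_{j\geq J}\|\cC_j(a)F\|^2\Big)^{1/2}\leq\big(C2^{-L}+C_{L,h}\,\eps\big)\|F\|+Ch\|\partial_tF\|_{-m}.
\]
\end{theorem}

\begin{proof}
With $R_jF=\Theta_j((a-a^j)F)$ we have
\begin{equation}\label{eq:split}
\cC_j(a)F=P_j[\Delta_j,a^j]F+\big(P_j(a^j\Delta_jF)-\bar a^jP_j\Delta_jF\big)+R_jF .
\end{equation}

\emph{Step 1: The first two terms.} The spectrum of $a^j$ lies in $|\xi|\leq2^{j-3}$, so $F$ can be replaced by $\tilde\Delta_jF$ in the first term. By \eqref{eq:aj} this term is bounded pointwise by $C2^{-L}M(\tilde\Delta_jF)$.

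The value of the second term at $(t,x)$ does not change if the constant $\Delta_jF(t,x)$ is subtracted from $\Delta_jF(\cdot,x)$. By \eqref{eq:time} it is bounded by $Cs_jM(\Delta_j\partial_tF)$. By \eqref{eq:LP}, the two terms together contribute at most $C2^{-L}\|F\|+Ch\|\partial_tF\|_{-m}$.

\medskip
\emph{Step 2: Removing the part of $F$ near the time axis.} Since
\[
R_jG=P_j\Delta_j(aG)-P_j\Delta_j(a^j\tilde\Delta_jG),
\]
\eqref{eq:LP} gives $\sum_{j\geq3}\|R_jG\|^2\leq C\|G\|^2$, with $C$ independent of $L$ and $h$.

Let $F_1=\sum_{i\geq0}\Theta_iF$. The sum is finite, so $F_1\in\cS_c$. By \eqref{eq:LP} and \eqref{eq:time}, $\|F_1\|\leq C\|F\|$ and
\[
\|F-F_1\|^2\leq C\sum_{i\geq0}\|(I-P_i)\Delta_iF\|^2\leq Ch^2\|\partial_tF\|_{-m}^2 .
\]
It therefore remains to find $J$ such that
\begin{equation}\label{eq:goal}
\sum_{j\geq J}\|R_jF_1\|^2\leq C_{L,h}\,\eps^2\|F_1\|^2 .
\end{equation}

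\medskip
\emph{Step 3: Removing the part of $a$ near the time axis.} A point $(\tau',\xi')$ in the spectrum of $F_1$ satisfies $|\tau'|\leq h^{-1}\max\{1,2|\xi'|\}^m$. A point $(\tau'',\xi'')$ in the support of the symbol of $\Theta_j$ satisfies $|\tau''|\leq h^{-1}2^{mj}$ and $|\xi''|\leq2^{j+1}$. If $(\tau,\xi)$ is their difference, then $|\xi'|\leq3\max\{2^j,|\xi|\}$. As $1+6^m<7^m$, the difference lies in the open set
\[
Z_j=\big\{(\tau,\xi):|\tau|<N_0\max\{2^j,|\xi|\}^m\big\}.
\]
Consequently $\Theta_j(gF_1)=0$ for every tempered distribution $g$ with $\hat g=0$ on $Z_j$.

Define $\Psi$ by $\hat\Psi(\tau,\xi)=\chi(\tau/N_0)\hat\varphi(2^L\xi)$. By Lemma \ref{lem:sarason} we can fix $i$ so large that
\[
b=\rho_N(D)a-\Psi_i*\rho_N(D)a\quad\text{satisfies}\quad\|b\|_*\leq C_{L,h}\,\eps .
\]
Choose $J\geq3$ with $r_02^{J-1}\geq2^i$. Let $j\geq J$ and $b_j=\Psi_j*b$.

On $Z_j$ the Fourier transform of $\Psi_j$ equals $\hat\varphi(2^{L-j}\xi)$. Thus on $Z_j$ the Fourier transform of $(a-a^j)-(b-b_j)$ is
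\[
\big(1-\hat\varphi(2^{L-j}\xi)\big)(\hat a-\hat b).
\]
The first factor vanishes where $|\xi|<r_02^{j-L}$. On the part of $Z_j$ where $|\xi|>r_02^{j-L-1}$, we have $|\tau|<N|\xi|^m$ and $|\xi|>2^{i-L}$. There $\rho_N=1$ and $\widehat{\Psi_i}=0$, so $\hat a=\hat b$. These two open sets cover $Z_j$, and we conclude that
\[
R_jF_1=\Theta_j((b-b_j)F_1),\qquad j\geq J .
\]

\medskip
\emph{Step 4: The $\BMO$ estimate.} Put $G_j=\tilde\Delta_jF_1$. As the spectrum of $b_j$ lies in $|\xi|\leq2^{j-3}$,
\[
\Theta_j((b-b_j)F_1)=[\Theta_j,b]F_1-[\Theta_j,b_j]G_j+(b-b_j)\Theta_jG_j .
\]
The first term is controlled by \eqref{eq:CRW}. By the gradient bounds in \eqref{eq:bmo}, the second is at most $C_{L,h}\|b\|_*MG_j$ pointwise.

For the third term, let $Q$ be a cylinder of radius $2^{-j}$. Then $\sup_Q|\Theta_jG_j|\leq C_{L,h}\inf_QMG_j$. By \eqref{eq:bmo} and \eqref{eq:JN},
\[
\int_Q|(b-b_j)\Theta_jG_j|^2\omega\leq C_{L,h}\|b\|_*^2\int_Q(MG_j)^2\omega .
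\]
Sum over a covering by such cylinders with bounded overlap, and then over $j$ using \eqref{eq:LP}. This proves \eqref{eq:goal}.
\end{proof}

\section{Maximal $L^p$-regularity}\label{sec:MR}

\subsection{Assumptions on $A$}

Fix $k\in\{0,\dots,m\}$ and consider
\[
A(t)u=\sum_{|\alpha|\leq m-k}\ \sum_{|\beta|\leq k}D^\beta\big(a_{\alpha\beta}(t,x)D^\alpha u\big).
\]
For $k=0$ this is \eqref{eq:A}, and $k=m/2$ gives the divergence form. The \emph{leading} terms are those with $|\alpha|+|\beta|=m$, and $\sum'$ denotes the sum over these terms.

\begin{enumerate}
\item[\textbf{(E)}] The functions $a_{\alpha\beta}:\R^{1+d}\to\C^{n\times n}$ are Borel measurable, and there are $0<\kappa\leq K$ such that for all $z\in\R^{1+d}$, $\xi\in\R^d$ and $y\in\C^n$,
\[
\sum_{\alpha,\beta}|a_{\alpha\beta}(z)|\leq K,\qquad\operatorname{Re}\sum\nolimits'\xi^{\alpha+\beta}\langle a_{\alpha\beta}(z)y,y\rangle\geq\kappa|\xi|^m|y|^2 .
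\]
\end{enumerate}

\subsection{An estimate for a single frequency block}

\begin{lemma}\label{lem:block}
There is a $\gamma>0$, with the same dependence as $C$, such that the following holds for $j\geq1$ and $\lambda\geq0$. Let $c_{\alpha\beta}$ be continuous leading coefficients which satisfy {\rm(E)} with constants $\kappa/2$ and $2K$, and
\[
|c_{\alpha\beta}(t,x)-c_{\alpha\beta}(t,y)|\leq\gamma2^j|x-y|.
\]
Let $u,g_\beta\in\cS$, where $u$ has spectrum in $2^{j-1}\leq|\xi|\leq2^{j+1}$, and suppose that
\[
\partial_tu+\lambda u+\sum\nolimits'D^\beta(c_{\alpha\beta}D^\alpha u)=\sum_{|\beta|\leq k}D^\beta g_\beta .
\]
Then $2^{mj}\|u\|\leq C\sum_\beta2^{j|\beta|}\|g_\beta\|$.
\end{lemma}

\begin{proof}
Fix $x_0\in\R^d$. Let $\Phi(t,s,\xi)$ be the fundamental matrix of the ordinary differential equation $\dot y+\sum'c_{\alpha\beta}(t,x_0)\xi^{\alpha+\beta}y=0$. By ellipticity, $|\Phi|\leq e^{-\kappa|\xi|^m(t-s)/2}$ for $t\geq s$. Differentiating the equation in $\xi$ and using Duhamel's formula inductively, we obtain
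\[
|\xi|^{|\nu|}|\partial_\xi^\nu\Phi(t,s,\xi)|\leq C_\nu e^{-\kappa|\xi|^m(t-s)/4}.
\]
Take $\vartheta\in C_c^\infty(\R^d\setminus\{0\})$ equal to $1$ for $\frac12\leq|\xi|\leq2$. Let $G(t,s,\cdot)$ be the inverse Fourier transform of $\vartheta(2^{-j}\xi)\Phi(t,s,\xi)$. Integration by parts gives, uniformly in $x_0$,
\[
|D^\beta_yG(t,s,y)|\leq C2^{j(d+|\beta|)}e^{-c2^{mj}(t-s)}(1+2^j|y|)^{-d-2}.
\]
Freezing the coefficients at $x_0$, we find
\[
u(t,x_0)=\sum_{|\beta|\leq k}\int_{-\infty}^t\int_{\R^d}e^{-\lambda(t-s)}(D^\beta G)(t,s,x_0-y)\,\tilde g_\beta(s,y)\,dy\,ds .
\]
Here $\tilde g_\beta=g_\beta$ for $|\beta|<k$, while for $|\beta|=k$
\[
\tilde g_\beta(s,y)=g_\beta(s,y)+\sum_{|\alpha|=m-k}\big(c_{\alpha\beta}(s,x_0)-c_{\alpha\beta}(s,y)\big)D^\alpha u(s,y).
\]
Since $x_0$ is arbitrary, it follows that pointwise
\[
2^{mj}|u|\leq C\sum_\beta2^{j|\beta|}Mg_\beta+C\gamma2^{jk}\sum_{|\alpha|=m-k}M(D^\alpha u).
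\]
Take norms. By the spectral assumption, $\|D^\alpha u\|\leq C2^{j|\alpha|}\|u\|$, so the last sum can be absorbed if $\gamma$ is small.
\end{proof}

\subsection{Main result on maximal $L^p$-regularity}

Let $p,q\in(1,\infty)$, $v\in A_p(\R)$ and $w\in A_q(\R^d)$. We use the weighted Bessel potential spaces
\[
X_0=H^{-k,q}(\R^d,w),\qquad X_1=H^{m-k,q}(\R^d,w)=W^{m-k,q}(\R^d,w),
\]
and we put $\MRe=W^{1,p}(\R,v;X_0)\cap L^p(\R,v;X_1)$.

\begin{theorem}\label{thm:MR}
There are $N$, $\eps>0$ and $C$, depending only on $d,n,m,\kappa,K,p,q$, $[v]_{A_p}$ and $[w]_{A_q}$, with the following property. Assume {\rm(E)}, and assume $[a_{\alpha\beta}]_N<\eps$ for the leading coefficients. Then there is a $\lambda_0$ such that for all $\lambda\geq\lambda_0$ and $f\in L^p(\R,v;X_0)$ the equation
\[
u'(t)+(\lambda+A(t))u(t)=f(t),\qquad t\in\R,
\]
has a unique solution $u\in\MRe$, and
\begin{equation}\label{eq:MR}
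\lambda\|u\|_{L^p(\R,v;X_0)}+\|u\|_{\MRe}\leq C\|f\|_{L^p(\R,v;X_0)} .
\end{equation}
The solution map is causal: if $f$ vanishes on $(-\infty,t_0)$, then so does $u$.
\end{theorem}

By Lemma \ref{lem:wf}, the assumption $\WF(a_{\alpha\beta})\subseteq\Gamma_0$ suffices for all $p,q,v,w$ at once.

\begin{proof}
Let $W$ be as in Lemma \ref{lem:extra} and $[\omega]\leq W$. In Steps 1--3, $u\in\cS_c$, $\lambda>0$ and $f=\partial_tu+(\lambda+A)u$.

\medskip
\emph{Step 1.} We have $\|Au\|_{-k}\leq C\|u\|_{m-k}$ and $u(t)=\int_0^\infty e^{-\lambda s}(f-Au)(t-s)\,ds$. The boundedness of $M$ and the equation give
\begin{equation}\label{eq:trivial}
\lambda\|u\|_{-k}+\|\partial_tu\|_{-k}\leq C\big(\|f\|_{-k}+\|u\|_{m-k}\big).
\end{equation}

\medskip
\emph{Step 2.} Let $L,h,\eps$ be parameters, to be fixed in Step 3. Let $N$ be as in Theorem \ref{thm:comm}, and let $J$ be so large that this theorem applies to all leading coefficients. By \eqref{eq:phi} and \eqref{eq:aj}, the functions $\bar a^j_{\alpha\beta}$ satisfy the assumptions of Lemma \ref{lem:block} if $L$ is large. The function $u_j=\Theta_ju$ solves
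\begin{align*}
\partial_tu_j+\lambda u_j+\sum\nolimits'D^\beta(\bar a^j_{\alpha\beta}D^\alpha u_j)
={}&\Theta_jf-\sum\nolimits'D^\beta\cC_j(a_{\alpha\beta})D^\alpha u\\
&-\sum_{|\alpha|+|\beta|<m}D^\beta\Theta_j(a_{\alpha\beta}D^\alpha u).
\end{align*}
Apply Lemma \ref{lem:block}, multiply by $2^{-jk}$, and take the $\ell^2$-norm over $j\geq J$. In each lower order term, $|\beta|<k$ or $|\alpha|<m-k$. Thus Theorem \ref{thm:comm} and \eqref{eq:LP} give
\begin{align*}
\Big(\sum_{j\geq J}4^{j(m-k)}\|u_j\|^2\Big)^{1/2}\leq{}&C\|f\|_{-k}+\big(C2^{-L}+C_{L,h}\eps+C2^{-J}\big)\|u\|_{m-k}\\
&+Ch\|\partial_tu\|_{-k}+C\|u\|_{m-k-1}.
\end{align*}

\medskip
\emph{Step 3.} By \eqref{eq:time}, $\|\Delta_ju-u_j\|\leq Ch2^{-mj}\|\Delta_j\partial_tu\|$. The blocks $j<J$ contribute at most $C2^{mJ}\|u\|_{-k}$ to $\|u\|_{m-k}$. Likewise,
\[
\|u\|_{m-k-1}\leq C2^{-J}\|u\|_{m-k}+C2^{mJ}\|u\|_{-k}.
\]
Combining these bounds with Steps 1 and 2, we obtain
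\begin{align*}
\|u\|_{m-k}\leq{}&C\|f\|_{-k}+\big(C2^{-L}+C_{L,h}\eps+C2^{-J}\big)\|u\|_{m-k}\\
&+C\big(h+2^{mJ}\lambda^{-1}\big)\big(\|f\|_{-k}+\|u\|_{m-k}\big).
\end{align*}
First choose $L$ large and $h$ small, which fixes $N$. Next choose $\eps$ small, then $J$ large, and finally $\lambda_0$ large. For $\lambda\geq\lambda_0$ the terms with $\|u\|_{m-k}$ on the right can then be absorbed. With \eqref{eq:trivial} we arrive at
\[
\lambda\|u\|_{-k}+\|\partial_tu\|_{-k}+\|u\|_{m-k}\leq C\|f\|_{-k}.
\]
The choices are the same for all $\omega$ with $[\omega]\leq W$. Lemma \ref{lem:extra} therefore yields \eqref{eq:MR} for $u\in\cS_c$, and by density for all $u\in\MRe$.

\medskip
\emph{Step 4.} Let $A_0$ be the leading part of $A$ with coefficients frozen at one point, and put $A_s=sA+(1-s)A_0$ for $s\in[0,1]$. These operators satisfy (E) with the same constants. Since $\cC_j$ is linear and vanishes on constants, the same $J$ and $\lambda_0$ serve for all $s$. So \eqref{eq:MR} holds uniformly in $s$.

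For $s=0$ and $f\in C_c^\infty$, the formula $u(t)=\int_{-\infty}^te^{-(t-r)(\lambda+A_0)}f(r)\,dr$ defines a Schwartz solution. By density, $\partial_t+\lambda+A_0$ is invertible and its inverse is causal. The method of continuity now reaches $s=1$ in finitely many steps. Each step is a Neumann series of causal operators, so causality is preserved.
\end{proof}

\begin{remark}
By Proposition \ref{prop:vmox}, the hypothesis holds if $\operatorname{osc}_x(a_{\alpha\beta})$ is small enough. So Theorem \ref{thm:MR} covers the coefficients of \cite[Section 5]{GV}. On $\R^d$, and for weights $v(t)w(x)$, it also covers the coefficients with small mean oscillation in $x$ of \cite{Kr1,Kr2,DK11,DK18}.

We do not treat domains. The theorem also does not contain the results on coefficients which are measurable in one space variable \cite{KK,DK18}. Those results show that our condition is not necessary for an individual operator. By Theorem \ref{thm:sharp}, they have no analogue in terms of wave front sets.
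\end{remark}

\subsection{Finite intervals and initial values}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $k=0$ and $v=w=1$. The trace space of $\MRe$ is $(L^q,W^{m,q})_{1-1/p,p}=B^s_{q,p}$; see \cite[Sections 4.4 and 5.2]{GV}. Subtracting an extension of $u_0$, we may assume $u_0=0$. Multiplying by $e^{-\lambda_0t}$, we may replace $A$ by $\lambda_0+A$.

Extend $f$ by zero and apply Theorem \ref{thm:MR}. By causality the solution vanishes for $t\leq0$, which gives existence and the estimate. A solution on $(0,T)$ with zero data extends to an element of $\MRe$ which vanishes for $t<0$. Its right-hand side vanishes on $(-\infty,T)$, so causality also gives uniqueness.
\end{proof}

\section{Optimality of the time axis}\label{sec:sharp}

In this section $\cL=(-\Delta)^{m/2}$, $U=(\frac12,1)\times(0,1)^d$ and $p\in(1,\infty)\setminus\{2\}$.

\subsection{Preliminaries on measurable coefficients}

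We first need the failure of the $L^p$-estimate without any restriction on frequencies. For $m=2$ this is the phenomenon studied in \cite{Kr3,DL}. We give a proof for all $m$, using the staircase laminates of \cite{CFM,AFS}.

\begin{lemma}\label{lem:stair}
There is an $\ell>2$ such that for all $\nu,\eta>0$ one can find a real $u\in C_c^\infty(U)$ and a measurable $e:U\to[\nu/\ell,\nu\ell]$ with
\[
\|\partial_tu+e\cL u\|_{L^p}<\eta\|\cL u\|_{L^p}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1.} Put $V(u)=(\partial_tu,-\cL u)$. Call a finitely supported probability measure on $\R^2$ \emph{realizable} if it is the weak limit of the distributions on $U$ of a uniformly bounded sequence $V(u_i)$, with $u_i\in C_c^\infty(U)$ real. The point mass at $0$ is realizable. We claim that realizability is preserved when an atom $P$ is split horizontally or vertically into two atoms with barycenter $P$.

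Let $\vartheta\in C_c^\infty(\R^2)$ be $1$ at $P$ and $0$ at the other atoms. Let $\phi_i=\chi_i\,\vartheta(V(u_i))$, where $\chi_i\in C_c^\infty(U;[0,1])$ tend to $1$ pointwise. Let $Z_i$ be uniformly bounded smooth periodic functions with mean zero, whose distributions tend to that of the required displacement of $P$. With periodic $Y_i$, add to $u_i$ the function
\begin{alignat*}{3}
&R^{-1}\phi_iY_i(Rt),&\qquad Y_i'&=Z_i&\qquad&\text{(horizontal case)},\\
&R^{-m}\phi_iY_i(Rx_1),&\qquad-(-\partial^2)^{m/2}Y_i&=Z_i&&\text{(vertical case)}.
\end{alignat*}
Up to a uniform error $O(1/R)$, this adds $(\phi_iZ_i(Rt),0)$ or $(0,\phi_iZ_i(Rx_1))$ to $V(u_i)$. As $R\to\infty$, the fast variable becomes uniformly distributed and independent of $z$. Choosing $R=R_i$ large enough proves the claim.

\medskip
\emph{Step 2.} By Step 1 the uniform measure on the four points $(\pm1,\pm1)$ is realizable. Let $\varsigma=\operatorname{sign}(p-2)$. Split an atom $s(1,\varsigma)$ horizontally into $s(\varsigma/\ell,\varsigma)$ and $s(2,\varsigma)$. Then split the latter vertically into $s(2,2/\ell)$ and $2s(1,\varsigma)$. The fraction of the mass which reaches $2s(1,\varsigma)$ is
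\[
\pi_\ell=\frac{1-\varsigma/\ell}{2-\varsigma/\ell}\cdot\frac{\varsigma-2/\ell}{2\varsigma-2/\ell}\longrightarrow\frac14\qquad(\ell\to\infty).
\]
Fix $\ell>2$ with $2^p\pi_\ell>1$ if $p>2$, and with $2^p\pi_\ell<1$ if $p<2$. Perform this operation $l$ times in succession, starting from each of the atoms $\pm(1,\varsigma)$, and call the resulting measure $\mu_l$.

The function $\varrho(X,Y)=\min_{1/\ell\leq e\leq\ell}|X-eY|$ vanishes at $s(\varsigma/\ell,\varsigma)$, at $s(2,2/\ell)$ and on the diagonal. Hence:
\begin{itemize}
\item if $p>2$, then $\int\varrho^p\,d\mu_l\leq2^p$ and $\int|Y|^p\,d\mu_l\geq\frac12(2^p\pi_\ell)^l$;
\item if $p<2$, then $\int\varrho^p\,d\mu_l\leq2^p(2^p\pi_\ell)^l$ and $\int|Y|^p\,d\mu_l\geq\frac12$.
\end{itemize}
In both cases the ratio of the two integrals tends to $0$. The image of $\mu_l$ under $(X,Y)\mapsto(\nu X,Y)$ is also obtained by splittings, so it is realizable. Take $l$ large, take $u$ far enough along a realizing sequence, and let $e(z)\in[\nu/\ell,\nu\ell]$ be the least minimizer of $|\partial_tu+e\cL u|$ at $z$.
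\end{proof}

\subsection{Moving the oscillation into a given direction}

We now obtain the coefficient $e$ by homogenization from coefficients which oscillate in the direction $\zeta_0$. After a dilation we may assume $|\xi_0|=1$.

\begin{lemma}\label{lem:hom}
Let $\sigma\in S^0$ with $\sigma(\pm\zeta_0)=0$. There are $\Lambda>0$ and $c_0\in(0,1)$ such that for every $\eta>0$ one can find real $g,u\in C_c^\infty(U)$ with
\[
|g|\leq c_0,\qquad\|\sigma\hat g\|_{L^1}\leq\eta,\qquad\|\partial_tu+\Lambda(1+g)\cL u\|_{L^p}<\eta\|\cL u\|_{L^p}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: The cell problem.} Choose $c_0$ with $\sqrt{1-c_0^2}<\ell^{-2}$. On $2\pi$-periodic functions of $y\in\R$, let $\mathcal I$ annihilate constants and invert $(-\partial_y^2)^{m/2}$ on functions with mean zero. Then $\partial_y\mathcal I$ maps $C^r$ boundedly into $C^{r+1}$ for every integer $r\geq0$. For large $\Lambda$ and $c$ near $[0,c_0]$, a Neumann series in $C^0$ defines the real function
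\[
Z_c=\big(1+c\cos y+\Lambda^{-1}\tau_0\,\partial_y\mathcal I\big)^{-1}1 .
\]
The identity $Z_c=(1-\Lambda^{-1}\tau_0\partial_y\mathcal IZ_c)/(1+c\cos y)$ shows inductively that $Z_c(y)$ is smooth in $(c,y)$.

Put $E(c)=1/\fint Z_c$. Then $E(0)=1$, and $E(c)\to\sqrt{1-c^2}$ uniformly on $[0,c_0]$ as $\Lambda\to\infty$. Fix $\Lambda$ so large that $E$ is well defined and $E(c_0)<\ell^{-2}$. The function $Y_c=E(c)\mathcal IZ_c$ satisfies $1+(-\partial_y^2)^{m/2}Y_c=E(c)Z_c$, and hence
\begin{equation}\label{eq:cell}
\tau_0Y_c'+\Lambda(1+c\cos y)\big(1+(-\partial_y^2)^{m/2}Y_c\big)=\Lambda E(c).
\end{equation}

\medskip
\emph{Step 2.} Take $u$ and $e$ from Lemma \ref{lem:stair} with $\nu=\Lambda/\ell$. The values of $e$ lie in $[\Lambda\ell^{-2},\Lambda]\subseteq\Lambda E([0,c_0])$. Approximating $e$ by simple functions, and then cutting off and mollifying, we find $c\in C_c^\infty(U;[0,c_0])$ with
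\[
\|\partial_tu+\Lambda E(c)\cL u\|_{L^p}<\eta\|\cL u\|_{L^p}.
\]
Let $y_R=R^m\tau_0t+R\,\xi_0\cdot x$ and
\[
g_R=c\cos y_R,\qquad u_R=u+R^{-m}Y_{c(z)}(y_R)\,\cL u .
\]
By the product rule and \eqref{eq:cell}, uniformly on $U$,
\[
\partial_tu_R+\Lambda(1+g_R)\cL u_R=\partial_tu+\Lambda E(c)\cL u+O(1/R).
\]
Since $u_R\to u$ uniformly, $\liminf_R\|\cL u_R\|_{L^p}\geq\|\cL u\|_{L^p}$. Finally, by the homogeneity of $\sigma$ and dominated convergence,
\[
\|\sigma\hat g_R\|_{L^1}\leq\sum_\pm\int|\sigma(\delta_{1/R}\zeta\pm\zeta_0)|\,|\hat c(\zeta)|\,d\zeta\longrightarrow0 .
\]
So $g_R$ and $u_R$ have the required properties for large $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Restriction to the unit sphere identifies $S^0$ with the smooth functions on that sphere. We can therefore choose $\sigma\in S^0$ with zero set $\{\pm\delta_r\zeta_0:r>0\}$. Let $g_i,u_i$ be given by Lemma \ref{lem:hom} with $\eta=2^{-i}$, and put
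\[
a=\Lambda\Big(1+\sum_{i\geq1}g_i\circ\delta_{2^i}\Big).
\]
The supports of the summands are disjoint and shrink to the origin. So $a$ is smooth elsewhere, and $|a/\Lambda-1|\leq c_0$.

By weak$^*$ continuity, $\sigma(D)a=\Lambda\sum_i(\sigma(D)g_i)\circ\delta_{2^i}$ modulo constants. This is a uniformly convergent series of bounded uniformly continuous functions. Hence $\sigma(D)a\in\VMO$, and $\WF(a)$ lies in the zero set of $\sigma$.

The functions $\tilde u_i=u_i\circ\delta_{2^i}$ satisfy $\|\partial_t\tilde u_i+a\cL\tilde u_i\|_{L^p}<2^{-i}\|\cL\tilde u_i\|_{L^p}$. For large $i$ they belong to $C_c^\infty((0,T)\times\R^d)$, so the estimate fails.
\end{proof}

\begin{remark}
The exponent $p=2$ has to be excluded for operators of this form. Multiplying the equation by $\cL\bar u$ gives the $L^2$-estimate for $a\cL$ for every measurable $a>0$ with $a,1/a\in L^\infty$.
\end{remark}

\section{An example: randomly translated coefficients}\label{sec:fbm}

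We use two standard properties of $B^H$, which follow from its integral representations (see \cite[Chapter 5]{Nu}).
\begin{enumerate}
\item[(i)] The process can be realized as adapted to a filtration $(\mathcal F_r)_{r\geq0}$ such that, for $s>r$ and conditionally on $\mathcal F_r$, the variable $B^H_s$ is Gaussian with covariance $c_H(s-r)^{2H}I$.
\item[(ii)] Its natural filtration is that of a Brownian motion. In particular, its germ $\sigma$-algebra at $t=0$ is trivial.
\end{enumerate}

That averaging along $B^H$ regularizes functions of $x$ is known from the work of Catellier and Gubinelli \cite{CG} and Galeati and Gubinelli \cite{GG}, where it is applied to drifts. We need the following version.

\begin{proposition}\label{prop:fbm}
Let $H<1/m$, and let $b:\R^{1+d}\to\R$ be bounded, Borel measurable and $\Z^d$-periodic in $x$. Put $b^H(t,x)=1_{(0,T)}(t)\,b(t,x+B^H_t)$. Then almost surely $\WF(b^H)\subseteq\Gamma_0$.
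\end{proposition}

\begin{proof}
\emph{Step 1.} Fix an integer $N$, and let $\hat\Psi\in C_c^\infty(\R^{1+d})$ equal $1$ near the origin. Define $\Xi$ by $\hat\Xi=\rho_N\,(\hat\Psi-\hat\Psi\circ\delta_2)$. Then $\hat\Xi$ has compact support in $\{\xi\neq0\}$, and
\[
S_j:=\Xi_j*b^H=(\Psi_j-\Psi_{j-1})*\rho_N(D)b^H .
\]
By Lemmas \ref{lem:sarason} and \ref{lem:wf}, it suffices to show that $\sum_{j\geq1}\|S_j\|_\infty<\infty$ almost surely. Below, constants may depend on $b,N,H,T$, but not on $j$ or $z$.

\medskip
\emph{Step 2.} Fix $j$ and $z=(t,x)$. We have
\[
S_j(z)=\int_0^TF(s,x+B^H_s)\,ds,\qquad F(s,\cdot)=\Xi_j(t-s,\cdot)*b(s,\cdot).
\]
Every derivative of $e^{-r|\xi|^2}\hat\Xi$ is $O(e^{-cr})$ for $r\geq0$. By scaling,
\[
\|e^{r\Delta}F(s,\cdot)\|_\infty\leq Ce^{-c4^jr}\mu(s),\qquad\mu(s)=2^{mj}(1+2^{mj}|t-s|)^{-2}.
\]
With $r_j=2^{-j/H}$, property (i) therefore gives
\[
\big|\mathbb E[F(s,x+B^H_s)\mid\mathcal F_r]\big|\leq C\mu(s)\exp\big(-c((s-r)_+/r_j)^{2H}\big).
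\]

Consider the martingale $Y_l=\mathbb E[S_j(z)\mid\mathcal F_{lr_j}]$, $l\geq0$, which equals $S_j(z)$ for large $l$. Put $\eps_j=2^{mj}r_j$. This decays geometrically, because $H<1/m$. We have $|Y_0|\leq C\eps_j$. Times $s\leq lr_j$ do not contribute to $Y_{l+1}-Y_l$, so
\[
|Y_{l+1}-Y_l|\leq d_l:=C\int_{lr_j}^\infty\mu(s)\exp\big(-c(s/r_j-l-1)_+^{2H}\big)\,ds .
\]
Here $\sup_ld_l\leq C\eps_j$ and $\sum_ld_l\leq C\int\mu\leq C$, so that $\sum_ld_l^2\leq C\eps_j$. The Azuma--Hoeffding inequality, applied to the real and imaginary parts, yields
\begin{equation}\label{eq:azuma}
\mathbb P\big(|S_j(z)|>C\eps_j+\eps_j^{1/4}\big)\leq4\exp(-c\,\eps_j^{-1/2}).
\end{equation}

\medskip
\emph{Step 3.} The function $S_j$ is periodic in $x$ and has Lipschitz constant at most $C2^{mj}$. For $t\notin[-1,T+1]$ it is bounded by $C2^{-mj}$. Apply \eqref{eq:azuma} on a grid of mesh $2^{-(m+1)j}$ in $[-1,T+1]\times[0,1]^d$. The number of grid points grows only exponentially in $j$. By the Borel--Cantelli lemma, almost surely $\|S_j\|_\infty\leq C(\eps_j^{1/4}+2^{-j})$ for all large $j$.
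\end{proof}

\begin{remark}
In general $b^H\notin\VMO_x$. For instance, let $b(t,x)=\cos(2\pi2^lx_1)$ for $2^{-l-1}<t\leq2^{-l}$. At these times the mean oscillation of $b(t,\cdot)$ on every ball of radius $2^{-l}$ is bounded below by a positive constant, and no translation changes this.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:fbm}]
(1) Extend $A^H$ outside $(0,T)$ by an operator with constant coefficients which satisfies (E). Each entry of a leading coefficient is then a linear combination of functions of the form $b^H$ and a function of $t$ alone. By Propositions \ref{prop:fbm} and \ref{prop:vmox} and Lemma \ref{lem:wf}, almost surely the leading coefficients have wave front set in $\Gamma_0$. Now apply Theorem \ref{thm:main}.

(2) Take $\Lambda,g_i,u_i$ as in the proof of Theorem \ref{thm:sharp}, for any admissible $\zeta_0$, and extend $g_i$ to be $\Z^d$-periodic in $x$. Let $(i(l))_{l\geq1}$ take every positive integer value infinitely often. Put
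\[
a=\Lambda\Big(1+\sum_{l\geq1}g_{i(l)}\circ\delta_{2^l}\Big),\qquad A=a\cL .
\]
The summands have disjoint supports in time, so (E) holds.

Choose $\gamma_i>0$ with $\Lambda\gamma_i\|\nabla_xg_i\|_\infty\leq2^{-i}$. Suppose that $i(l)=i$ and that the event
\[
\Omega_{i,l}=\Big\{\sup_{0\leq t\leq2^{-ml}}2^l|B^H_t|\leq\gamma_i\Big\}
\]
occurs. Then $\tilde u=u_i\circ\delta_{2^l}$ satisfies
\begin{equation}\label{eq:bad}
\|\partial_t\tilde u+A^H\tilde u\|_{L^p}<2^{1-i}\|\cL\tilde u\|_{L^p}.
\end{equation}
Since $H\geq1/m$, self-similarity gives $\mathbb P(\Omega_{i,l})\geq\mathbb P(\sup_{[0,1]}|B^H|\leq\gamma_i)$. This number is independent of $l$. It is positive, because the support of a centered Gaussian measure on $C([0,1];\R^d)$ contains $0$.

Hence, with positive probability, $\Omega_{i,l}$ occurs for infinitely many $l$ with $i(l)=i$. By (ii) this probability equals $1$. Almost surely, then, for every $i$ there is a $\tilde u\in C_c^\infty((0,T)\times\R^d)$ satisfying \eqref{eq:bad}, and the estimate fails.
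\end{proof}

\end{document}
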